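# Energy levels and drive resonances of a trapped dipolar Bose gas: two-sided bounds and quantization rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the excitation levels of a one-dimensional dipolar Bose–Einstein condensate in a trap with a dimple. Above an explicit frequency threshold, the number of Bogoliubov levels is shown to lie between the level counts of two local, scalar, second-order equations. The two equations differ only by a term quadratic in the density gradient. No expansion in the interaction or the dimple depth is made. Two quantization rules follow. In a box, the resonances at a high drive frequency $\Omega$ form a comb in the coupling with period $2\pi\sqrt{2\Omega}$. In harmonic, quartic and other soft traps, one integral over the bare potential gives the levels with an error that vanishes relative to the level spacing in the Thomas–Fermi limit. The rules account for the box spacing reported by Sakhel and Sakhel and identify their five harmonic-trap resonances with the levels $n=68,70,72,74,76$.

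## I. Introduction

A condensate responds strongly to a periodic drive when the drive frequency meets one of its excitation frequencies [2]. Sakhel and Sakhel [1] proposed using such resonances to characterize the levels of a one-dimensional dipolar condensate in a complex trap. They modulated the depth of a Gaussian dimple and scanned the dipolar coupling. The resonances were equidistant in a box and unevenly spaced in a harmonic trap. In both traps they moved rigidly when the contact coupling changed.

In Ref. [1] the levels are assigned by matching the simulated mean energy to a second-order perturbative level of the noninteracting trap. The number of terms in the perturbation sum is chosen separately for each peak. This labels a resonance after it has been found, but it does not predict its position or supply an error estimate. Our goal is to do both for the interacting system.

The closest earlier work is the WKB quantization of Csordás, Graham and Szépfalusy [3], which treats contact interactions in isotropic traps without error bounds. Lima and Pelster [4] use a local-density Bogoliubov dispersion for dipolar gases. Diallo and Henkel [5] solve the contact problem approximately in an adiabatic basis near a condensate edge. Gallo and Pelinovsky [6] rigorously study levels of fixed index, for contact interactions in a parabolic trap, as they approach hydrodynamic values of the kind found by Stringari [7]. We know of no earlier proof of a quantization rule, accurate to a fraction of a spacing, for levels comparable to the chemical potential in the Thomas–Fermi limit, even for contact interactions.

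Our results are the following.

(i) In an arbitrary trap, the nonlocal fourth-order Bogoliubov problem is enclosed between two scalar Sturm–Liouville problems with explicit constants (Theorem 1).

(ii) In a box driven at high frequency, the resonances depend on one combination of the two couplings and are equidistant in it (Theorem 2).

(iii) In soft traps, a Bohr–Sommerfeld rule holds with the exact level index. Its error is $O(h^{1/3}|\log h|^{7/6})$ spacings, where $h$ is the semiclassical parameter (Theorem 3).

(iv) These rules explain the box spacing and the harmonic-trap positions of Ref. [1] with nothing adjusted from peak to peak.

The idea of bracketing a multichannel problem by single-channel ones comes from the Born–Oppenheimer bounds of Brattsev and Epstein [8]. Our scalar equation is analogous to the mild-slope equation for water waves [9].

Section II sets up the method, Sec. III states the results, Sec. IV proves them, and Sec. V concludes. Appendix A treats function spaces and Appendix B the ground state.

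## II. Method

### A. Units and Systems

We set $\hbar=m=1$ and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product. The static potential $V$ includes the dimple $Ae^{-\beta x^2}$, and the drive adds $\delta A\cos(\Omega t)e^{-\beta x^2}$. We consider two kinds of trap on an interval $I$.

- A *box* has $I=(-L,L)$, hard walls, and $V$ smooth on $[-L,L]$.
- A *soft trap* has $I=\mathbb R$. Here $V$ is a polynomial tending to $+\infty$ at both ends, plus a Schwartz function.

### B. Dipolar Interactions

For dipoles perpendicular to the axis and transverse width $d_\perp$, the interaction $W$ is the Fourier multiplier

$$
\hat W(q)=g_0+g_1\int_0^\infty\frac{ue^{-u}\,du}{u+q^2d_\perp^2/2}=g_0+\int_0^\infty\frac{d\nu(s)}{q^2+s},\qquad g_1\ge0, \tag{1}
$$

where $d\nu=\tfrac12 g_1d_\perp^2\,s\,e^{-sd_\perp^2/2}ds$. We put $g=\hat W(0)=g_0+g_1$.

In the notation of Ref. [1], $g_1$ is proportional to $\mathcal G_{1dd}$. The kernel taken there from Ref. [10] has $g_0=\mathcal G_{1D}-2g_1/3$, and the one taken from Ref. [11] has $g_0=\mathcal G_{1D}$.

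In real space $W=g_0\delta+w$, with $w(x)=\int e^{-\sqrt s|x|}\,d\nu/(2\sqrt s)$. The function $w$ is nonnegative, continuous, convex on each half-line and $O(|x|^{-3})$ at infinity.

### C. Mean-Field Ground State

Let $\phi>0$ minimize $\mathcal E=\tfrac12\|\phi'\|^2+\int V\rho+\tfrac12\langle\rho,W\rho\rangle$, where $\rho=\phi^2$. We take $\int\rho=1$ unless stated otherwise. Then

$$
\phi''=2Q\phi,\qquad Q=V-\mu+W\rho . \tag{2}
$$

For $g_0\ge0$ the minimizer is unique by convexity, so it is even when $V$ is even.

### D. Levels and Resonances

Write the perturbed density as $\rho(1+y)$ with $\int\rho y=0$, and put $j(x)=\int^x\rho y$, integrating from the left end. The Gross–Pitaevskii equation, linearized in $y$ and $\delta A$, has the Lagrangian

$$
\frac12\int\frac{\dot j^2}{\rho}-\frac18\int\rho y'^2-\frac12\langle j',Wj'\rangle-\delta A\cos(\Omega t)\int e^{-\beta x^2}\rho y .
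$$

Its normal frequencies $\omega_1\le\omega_2\le\cdots$ are the Bogoliubov levels.

The *index* of a quadratic form is the largest dimension of a subspace on which it is negative definite. Let $\mathcal H=\{y:\int\rho(y^2+y'^2)<\infty\}$. The number $N(\omega)$ of levels below $\omega>0$ is the index of

$$
T[y]=\frac14\int\rho y'^2+\langle j',Wj'\rangle-\omega^2\int\frac{j^2}{\rho},\qquad y\in\mathcal H,\quad \int\rho y=0 . \tag{3}
$$

Normalize the modes by $\int j_n^2/\rho=1$. Starting from rest, mode $n$ has amplitude

$$
\delta A\,f_n\,\frac{\cos\omega_nt-\cos\Omega t}{\omega_n^2-\Omega^2},\qquad f_n=\int e^{-\beta x^2}\rho y_n .
$$

To first order in $\delta A$, a resonance therefore occurs exactly when $\omega_n=\Omega$ and $f_n\ne0$, as in Ref. [2]. In an even trap only *even levels*, those with even $y_n$, can resonate.

### E. Local Wave Number

For each value of the density, let $k>0$ be the largest root of

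$$
\tfrac14k^4+\rho\,k^2\hat W(k)=\omega^2 . \tag{4}
$$

We assume that

$$
k^2+8g_0\rho\ge0\quad\text{throughout } I. \tag{5}
$$

This is automatic for $g_0\ge0$, and it holds at large $\omega$ for any $g_0$. Define

$$
P=\frac{k^2}{2\rho}+g_0+\int\frac{s\,d\nu}{(k^2+s)^2},\qquad \zeta=\frac{\hat W(k)}P,\qquad b=\frac1P\int\frac{k^2\,d\nu}{(k^2+s)^2}. \tag{6}
$$

The derivative of the left side of (4) with respect to $k^2$ is $\rho P\ge3k^2/8$. Hence $k$ and $\rho P$ are smooth positive functions of the density down to $\rho=0$, and $\zeta,b=O(\rho)$. Finally, put

$$
M=\exp\int_0^{\rho}b(\varrho)\frac{d\varrho}{\varrho},\qquad \eta=\Big(\frac{\rho'}{k\rho}\Big)^2\Big[\frac{\zeta^2}2+5b(1+b)^2\Big]. \tag{7}
$$

For contact interactions $b=0$ and $M=1$.

## III. Results

### A. Levels in an Arbitrary Trap

**Theorem 1.** *Assume (5) and $\sup\eta<1$. Put $\Lambda_\pm=(1-\eta)^{\mp1}$, and let $N_\pm+1$ be the index on $\mathcal H$ of*

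$$
q_\pm[\alpha]=\int\rho M\big(\Lambda_\pm^{-1}\alpha'^2-\Lambda_\pm k^2\alpha^2\big). \tag{8}
$$

*Then*

$$
N_-\le N(\omega)\le N_+ .
$$

*If $\rho$ is even, the number of even levels below $\omega$ lies between $\lfloor N_-/2\rfloor$ and $\lfloor N_+/2\rfloor$. If $g_0>0$, then*

$$
\eta\le22\,(g/g_0)^3\,g\,\phi'^2/\omega^2 . \tag{9}
$$

The levels are thus governed by the single equation

$$
\alpha''+(1+b)\frac{\rho'}{\rho}\alpha'+k^2\alpha=0 ,
$$

up to a local stretching of the coordinate by $(1-\eta)^{\pm1}$. The bound (9) stays finite at walls and in the tails, where $\rho'/\rho$ diverges. For $g_0>0$ it shows that the theorem applies whenever $\omega^2>22(g/g_0)^3g\max\phi'^2$.

### B. Resonances in a Box

Let $k_\Omega=\sqrt{2\Omega}$ and

$$
\Gamma_n=k_\Omega\big[2Lk_\Omega-(n+1)\pi\big]. \tag{10}
$$

**Theorem 2.** *Fix a box, including $V$, and a constant $c\ge1$. There is a function $\epsilon(\Omega)$, tending to zero as $\Omega\to\infty$, with the following property. For every kernel (1) with $0<g\le c\min(g_0,k_\Omega)$, every $d_\perp$ and every $n\ge1$,*

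$$
\hat W(k_\Omega)<\Gamma_n-\epsilon k_\Omega\ \Rightarrow\ \omega_n<\Omega,\qquad
\hat W(k_\Omega)>\Gamma_n+\epsilon k_\Omega\ \Rightarrow\ \omega_n>\Omega .
$$

*For even $V$, the $m$th even level obeys these implications with $n=2m$.*

In a symmetric box, successive even levels therefore cross the drive frequency at intervals

$$
\Delta\hat W(k_\Omega)=2\pi\sqrt{2\Omega}\,[1+o(1)], \tag{11}
$$

whatever the length and the dimple. Moreover, $\hat W(k_\Omega)$ equals $\mathcal G_{1D}$ plus a multiple of $\mathcal G_{1dd}$. A change of $\mathcal G_{1D}$ thus translates the whole comb.

### C. Resonances in Harmonic, Quartic and Other Soft Traps

Fix a soft trap $U$ and a kernel with $g_0>0$. We take the Thomas–Fermi limit by setting $V(x)=U(hx)$ and $\int\rho=1/h$, with $h\to0$. For a harmonic trap, $h$ is of the order of the trap frequency divided by the chemical potential.

Let $\rho_0=(\mu_0-V)_+/g$ have the same integral as $\rho$. Define $k_{\rm TF}\ge0$ by

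$$
\begin{aligned}
&\tfrac14k_{\rm TF}^4+(\mu_0-V)\,k_{\rm TF}^2\,\hat W(k_{\rm TF})/g=\omega^2 &&\text{where }V\le\mu_0,\\
&k_{\rm TF}^2=2(\omega+\mu_0-V)_+ &&\text{where }V>\mu_0,
\end{aligned} \tag{12}
$$

and put $\Phi(\omega)=\int k_{\rm TF}\,dx$. This integral is unchanged by a change of units, or by moving a constant factor between $\rho$ and $W$.

**Theorem 3.** *Suppose $U'\neq0$ wherever $U=\mu_0$. Let $J\subset(0,\infty)$ be a compact interval such that, for each $\omega\in J$, the equation $U=\mu_0+\omega$ has exactly two roots, both simple. There is a constant $C$ such that, for small $h$, all $\omega\in J$ and all $n\ge1$,*

$$
\Phi(\omega)>\pi(n+\tfrac12)+\epsilon_h\ \Rightarrow\ \omega_n<\omega,\qquad
\Phi(\omega)<\pi(n+\tfrac12)-\epsilon_h\ \Rightarrow\ \omega_n>\omega,
$$

*where $\epsilon_h=Ch^{1/3}|\log h|^{7/6}$. In particular, every level in $J$ satisfies*

$$
\big|\Phi(\omega_n)-\pi(n+\tfrac12)\big|\le\epsilon_h . \tag{13}
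$$

*For even $U$, the $m$th even level obeys these statements with $n=2m$.*

Here $n$ is of order $1/h$, and the dimple depth, chemical potential and level energy may all be comparable. The full momentum dependence of $\hat W$ enters at leading order. For $g_1=0$, Eq. (13) proves the one-dimensional counterpart of the rule of Ref. [3].

### D. Comparison with the Reported Resonances

Reference [1] uses $A=-30$, $\beta=4$ and $\Omega=20\pi$, and its tables have $\mathcal G_{1D}=50$. It does not list the transverse width used in its time-dependent runs. It does report that adding 50 to $\mathcal G_{1D}$ moves the peaks by $-50$ in $\mathcal G_{1dd}$ in all three traps. We therefore take $\hat W\equiv g=\mathcal G_{1D}+\mathcal G_{1dd}$.

This choice is inferred from the data, so the comparison does not test the momentum dependence of $\hat W$. The numbers below are hand evaluations of the formulas and are not part of the proofs.

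*Box.* Equation (11) gives the spacing $2\pi\sqrt{40\pi}=70.4$. The spacings in Table II of Ref. [1] are 71.0, 68.9, 69.4, 69.5 and 70.2.

The absolute positions are not reproduced. They depend on the phase $2Lk_\Omega\approx1148$ modulo $2\pi$. On the grid of those runs, a three-point Laplacian already changes this phase by about 1%.

*Harmonic trap.* Put $\mu_0=R^2/2$. Neglecting the Gaussian beyond $|x|=R$ gives $g=\tfrac23R^3+15\sqrt\pi$. With $u=[(R^2-x^2)/2+30e^{-4x^2}]/\Omega$, the wave number inside the condensate is $k_\Omega(\sqrt{1+u^2}-u)^{1/2}$. Expanding to fourth order, with $I_m=\int_{-R}^Ru^m\,dx$, we obtain

$$
\Phi(\Omega)\simeq(R^2+k_\Omega^2)\arctan\frac{k_\Omega}R+k_\Omega\Big[R-\frac{I_1}2+\frac{I_2}8+\frac{I_3}{16}-\frac{5I_4}{128}\Big].
$$

| $\mathcal G_{1dd}$ (Table I of [1]) | $R$ | $I_1$ | $I_2$ | $I_3$ | $I_4$ | $\Phi/\pi-\frac12$ |
|---|---|---|---|---|---|---|
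| 29.93 | 4.309 | 1.272 | 0.367 | 0.159 | 0.08 | 68.06 |
| 67.89 | 5.155 | 1.876 | 0.567 | 0.247 | 0.13 | 70.07 |
| 120.45 | 5.998 | 2.713 | 0.909 | 0.410 | 0.23 | 72.07 |
| 191.99 | 6.862 | 3.851 | 1.487 | 0.723 | 0.42 | 74.05 |
| 292.73 | 7.798 | 5.455 | 2.499 | 1.367 | 0.87 | 76.05 |

All five values lie within 0.1 of consecutive even integers, as (13) and parity require. Reference [1] assigned these peaks the noninteracting levels 4, 7, 10, 13 and 18.

*Quartic trap.* The two tabulated couplings give $\Phi/\pi-\tfrac12\approx19.9$ and $19.5$. The first is consistent with $n=20$, while the second is not explained by the rule. Reference [1] finds only one well-defined resonance in this trap at its weakest drive.

## IV. Origins of the Level Structure

Sections A–D prove Theorem 1, Sec. E proves Theorem 2, and Sec. F proves Theorem 3. The integrations by parts in Secs. B and C are justified in Appendix A.

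### A. Decomposition into Channels

We regard the interaction as one local channel, labelled $0$, and a continuum of channels $s>0$. Write $z=k^2$, $\ell=\rho'/\rho$ and $a=z/(2\rho P)$. Define

$$
p_0=\frac z{2\rho}+g_0,\quad \sigma_0=\frac{z'}{4\rho p_0},\qquad t_s=\frac s{s+z},\quad p_s=\frac{t_s^2}s,\quad \sigma_s=\frac{t_s'}{t_s}.
$$

Since $P=p_0+\int p_s\,d\nu$, the weights $\lambda_0=p_0/P$ and $\lambda_s=p_s/P$ define an average

$$
\overline X=\lambda_0X_0+\int\lambda_sX_s\,d\nu .
$$

Put $r=\int\lambda_s(1-t_s)\,d\nu$. Differentiating (4) gives $z'=-\zeta\ell z$. Together with $p_s'=2\sigma_sp_s$, the definitions then give

$$
\begin{gathered}
a+\zeta=1+b,\qquad \sigma_s=\zeta\ell(1-t_s),\qquad \lambda_0\sigma_0=-\tfrac12a\zeta\ell,\\
\bar\sigma=\zeta\ell\big(r-\tfrac a2\big),\qquad P'/P=2\bar\sigma-a\ell,\qquad M'/M=b\ell .
\end{gathered} \tag{14}
$$

Condition (5) says that $p_0\ge\tfrac34\,z/(2\rho)$. Hence

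$$
0<a\le\tfrac43\lambda_0\le\tfrac43,\qquad -\tfrac13\le\zeta\le1+b,\qquad 0\le r\le\min(1,b). \tag{15}
$$

Extend $j$ by zero outside $I$. In Fourier space one checks that

$$
\langle j',(s-\partial^2)^{-1}j'\rangle=\min_{\chi\in H^1(\mathbb R)}\int_{\mathbb R}\big[\chi'^2/s+(j-\chi)^2\big], \tag{16}
$$

with minimizer $\chi_s=s(s-\partial^2)^{-1}j$. On $I$, substitute $\chi=t_sv_s$. Using $t_s=p_s(s+z)$ and $t_s(1-t_s)=p_sz$, we find

$$
\frac{\chi'^2}s+(j-\chi)^2-(1-t_s)j^2=p_s\big[(v_s'+\sigma_sv_s)^2-zv_s^2+(s+z)(v_s-j)^2\big]=:D_s .
$$

Equation (4) reads $\omega^2/\rho=z^2/(4\rho)+g_0z+\int(1-t_s)\,d\nu$. We therefore compare $T$ with

$$
\int_I\Big[\frac\rho4y'^2-\frac{z^2j^2}{4\rho}+g_0(j'^2-zj^2)+\int D_s\,d\nu\Big]. \tag{17}
$$

With the minimizers $\chi_s$, expression (17) is at most $T$, because the part of (16) outside $I$ is nonnegative. With the choice $v_s=j$, it is at least $T$.

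### B. Upper Bound on the Number of Levels

Use the minimizers in (17). Expanding $\int\rho(y'+zj/\rho)^2\ge0$ and integrating by parts gives

$$
\int\frac\rho4y'^2\ge\int\Big[\frac{(zj)'j'}{2\rho}-\frac{z^2j^2}{4\rho}\Big].
$$

The local terms of (17) are thus bounded below by $\int p_0[(j'+\sigma_0j)^2-zj^2-\sigma_0^2j^2]$.

Set $v_0=j$, $u=\bar v$ and $\xi_s=v_s-j$. We have $\overline{(v-j)^2}-\overline{v^2}=(u-j)^2-u^2$. Jensen's inequality for the derivative terms then yields

$$
T\ge\int P\Big[\big(\overline{v'+\sigma v}\big)^2+Z-zu^2+z(u-j)^2-\lambda_0\sigma_0^2j^2\Big], \tag{18}
$$

where $Z=\int\lambda_s\,s\,\xi_s^2\,d\nu$.

From $\lambda_s'/\lambda_s=2\sigma_s-2\bar\sigma+a\ell$ we obtain

$$
\overline{v'+\sigma v}=u'+\bar\sigma u-S,\qquad S=\int\lambda_sc_s\xi_s\,d\nu,
$$

$$
c_s=\sigma_s-\bar\sigma+a\ell=\ell\big[a+\zeta(1-t_s-r+\tfrac a2)\big].
$$

The factor multiplying $\zeta$ lies in $[-1,\tfrac53]$. The square bracket is therefore at most $a+\tfrac53\zeta$ in modulus if $\zeta\ge0$, and at most $\tfrac43+\tfrac59$ if $\zeta<0$. In both cases $|c_s|\le2(1+b)|\ell|$.

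Since $\int\lambda_s s^{-1}d\nu=b/z$, the Cauchy–Schwarz inequality gives $S^2\le\eta Z$. Hence

$$
(u'+\bar\sigma u-S)^2+Z\ge\frac{(u'+\bar\sigma u)^2}{1+\eta}\ge(1-\eta)(u'+\bar\sigma u)^2 .
$$

For the remaining terms,

$$
\lambda_0\sigma_0^2=\frac{a^2\zeta^2\ell^2}{4\lambda_0}\le\frac49\zeta^2\ell^2\le\eta z,\qquad (u-j)^2-\eta j^2\ge-\frac{\eta\,u^2}{1-\eta}.
$$

By (14), the function $m_*=(\rho MzP)^{1/2}$ satisfies $m_*'/m_*=\bar\sigma$. So (18) implies

$$
T[y]\ge q^*[m_*u],\qquad q^*[F]=\int\frac1{\rho M}\Big(\frac{F'^2}{\Lambda_+z}-\Lambda_+F^2\Big). \tag{19}
$$

The map $y\mapsto m_*u$ is linear, and (19) makes it injective on any negative subspace of $T$. Thus $N(\omega)$ is at most the index of $q^*$.

To find that index, let $\mathcal D\alpha=\alpha'$ act from $L^2(\rho M\Lambda_+z\,dx)$ to $L^2(\rho M\Lambda_+^{-1}dx)$, with domain $\mathcal H$. Then $q_+$ is the form of $\mathcal D^*\mathcal D-1$. With $F=\rho Mv/\Lambda_+$, the form $q^*$ is that of $\mathcal D\mathcal D^*-1$ evaluated at $v$.

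The operators $\mathcal D^*\mathcal D$ and $\mathcal D\mathcal D^*$ have the same nonzero spectrum, with multiplicities. The kernel of $\mathcal D$ consists of the constants. The kernel of $\mathcal D^*$ is trivial, because $1/\rho$ is not integrable. The index of $q^*$ is therefore $N_+$, which proves $N(\omega)\le N_+$.

### C. Lower Bound on the Number of Levels

Now take $v_s=j$ in (17). Put $\gamma=1-a/2\in[\tfrac13,1)$ and $B=\int p_s\sigma_s\,d\nu$. Then

$$
T\le\int\Big[\frac\rho4y'^2+(1-a)Pj'^2+2Bjj'-\gamma zP(1-\eta_1)j^2\Big], \tag{20}
$$

where

$$
\eta_1=\frac{1}{\gamma zP}\int p_s\sigma_s^2\,d\nu\le\frac34\,b(1+b)^2\frac{\ell^2}z .
$$

The last bound uses (15) and $p_s(1-t_s)^2\le z/[4(s+z)^2]$.

Let $\Xi=\gamma\rho Py$, and add $0=-2\int(j\Xi'+\rho y\,\Xi)$ to (20). Substitute $j'=\rho y$. Completing the square in the remaining $j$ gives

$$
2j(B\rho y-\Xi')-\gamma zP(1-\eta_1)j^2\le\frac{(\Xi'-B\rho y)^2}{\gamma zP(1-\eta_1)} .
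$$

Differentiating $\gamma\rho P=z/4+\rho(g_0+\int p_s\,d\nu)$ shows that

$$
\Xi'-B\rho y=\rho P(\gamma y'+\tau y),\qquad \tau=\bar\sigma+(1-a)\ell=\ell(\gamma\zeta+\zeta r-b).
$$

Also $\rho/4=(1-\gamma)\rho^2P/z$ and $1-a-2\gamma=-1$. Collecting terms,

$$
\begin{aligned}
T&\le\int\frac{\rho^2P}z\Big[(1-\gamma)y'^2+\frac{(\gamma y'+\tau y)^2}{\gamma(1-\eta_1)}-zy^2\Big]\\
&\le\int\frac{\rho^2P}z\Big[\frac{(y'+\tau y)^2+\eta_2zy^2}{1-\eta_1}-zy^2\Big],\qquad \eta_2=\frac{(1-\gamma)\tau^2}{\gamma z}.
\end{aligned} \tag{21}
$$

By (15), $-\tfrac43b\le\zeta r-b\le(1+b)\sqrt b$. Since $1+b\ge2\sqrt b$, this gives $(\zeta r-b)^2\le b(1+b)^2$. Using $\gamma(1-\gamma)\le\tfrac14$ and $(1-\gamma)/\gamma\le2$, we get

$$
\eta_2\le\frac{\ell^2}z\Big[\frac{\zeta^2}2+4b(1+b)^2\Big],\qquad\text{so}\qquad \eta_1+\eta_2\le\eta .
$$

By (14), the function $m_0=(\rho P/zM)^{1/2}$ satisfies $m_0'/m_0=\tau$. Hence (21) gives $T[y]\le q_-[m_0y]$.

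Multiplication by $m_0$ is a bijection of $\mathcal H$, and the constraint $\int\rho y=0$ removes at most one dimension. Therefore $N(\omega)\ge N_-$.

### D. Parity, the Gradient Bound and the Phase

For even $\rho$, the maps of Secs. B and C relate even $y$ to odd $u$ and even $\alpha$. Both arguments thus apply within this parity sector. Sturm–Liouville eigenfunctions alternate in parity, so $q_\pm$ has index $\lfloor N_\pm/2\rfloor+1$ on even functions. This proves the parity statement.

For $g_0>0$ put $c_0=g/g_0$. Then $a\le1$, so $b\le\zeta$. Furthermore,

$$
\zeta\le1+b=\frac{z/(2\rho)+\hat W(k)}P\le c_0,\qquad \rho zP(1+b)=\frac{z^2}2+\rho z\hat W(k)\ge\omega^2 .
$$

The square bracket in (7) is therefore at most $\tfrac{11}2c_0^2\zeta$, and $\zeta/z\le c_0g\rho/\omega^2$. Since $\rho\ell^2=4\phi'^2$, Eq. (9) follows. This completes the proof of Theorem 1. ∎

For the applications, replace $\eta$ in (8) by a constant $\bar\eta$ with $\eta\le\bar\eta\le\tfrac12$. This only weakens the bounds. Substituting $f=\phi\alpha$ and using (2) turns the forms into positive multiples of

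$$
\int M\big(f'^2-K_\pm^2f^2\big), \tag{22}
$$

where

$$
K_\pm^2=(1-\bar\eta)^{\mp2}k^2-2Q-\tfrac12b\ell^2=k^2[1+O(\bar\eta)]-2Q .
$$

The last step uses $b\ell^2\le\eta k^2/5$.

For a positive Lipschitz function $Y$, define the Prüfer angle of a solution of $(Mf')'+MK_\pm^2f=0$ by $\tan\theta=Yf/(Mf')$. It obeys

$$
\theta'=\frac YM\cos^2\theta+\frac{MK_\pm^2}Y\sin^2\theta+\frac{Y'}{2Y}\sin2\theta . \tag{23}
$$

Take the solution that satisfies the left boundary condition, with $\theta=m\pi$ at its $m$th interior zero. Do the same from the right, with $x$ reversed. Let $\Theta_\pm$ be the sum of the two angles at a matching point.

By Sturm's oscillation theorem, (22) has index at least $n+1$ exactly when $\Theta_\pm>(n+1)\pi$. Theorem 1 then gives

$$
\Theta_->(n+1)\pi\ \Rightarrow\ \omega_n<\omega,\qquad \Theta_+\le(n+1)\pi\ \Rightarrow\ \omega_n\ge\omega . \tag{24}
$$

The same holds for the $m$th even level with $n=2m$. The strict lower bounds in Theorems 2 and 3 follow by applying (24) at a slightly larger frequency. It remains to evaluate $\Theta_\pm$.

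### E. Energy Levels in a Box

We show that, at $\omega=\Omega$,

$$
\Theta_\pm=2Lk_\Omega-\hat W(k_\Omega)/k_\Omega+o(1) \tag{25}
$$

uniformly over the allowed kernels. It suffices to prove this along a subsequence of any sequence with $\Omega\to\infty$. We may thus assume that $g/k_\Omega$, $g_0/g$ and $d_\perp\in[0,\infty]$ converge.

*The ground state.* We claim that

$$
\|Q\|_{L^2(I)}=o(k_\Omega),\qquad \kappa:=g\rho/k_\Omega\ \text{ converges in }L^2 . \tag{26}
$$

A fixed trial state gives $\|\phi'\|^2+g\|\rho\|^2+|\mu|=O(1+g)$. This proves (26) if $g/k_\Omega\to0$.

Otherwise $g\to\infty$, and $W/g$ converges strongly to a kernel $W_\infty=g_\infty\delta+w_\infty$ of the form (1), with $g_\infty\ge1/c$. Let $\rho_\infty$ minimize $\langle\rho,W_\infty\rho\rangle$ over probability densities on $I$, with minimum $E_\infty>0$. Its Euler–Lagrange equation is

$$
g_\infty\rho_\infty=(E_\infty-w_\infty*\rho_\infty)_+\quad\text{on }I.
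$$

The density vanishes on the bounded open set $\{x\in\mathbb R:w_\infty*\rho_\infty>E_\infty\}$. On each component of that set, $w_\infty*\rho_\infty$ is therefore convex with endpoint values $E_\infty$, so it cannot exceed $E_\infty$. The set is thus empty, and $W_\infty\rho_\infty=E_\infty$ on all of $I$.

Smooth trial states give $\limsup2\mathcal E/g\le E_\infty$. Expanding about $\rho_\infty$ gives

$$
2\mathcal E/g\ge\|\phi'\|^2/g+E_\infty+\|\rho-\rho_\infty\|^2/c+o(1).
$$

Hence $\rho\to\rho_\infty$ in $L^2$ and $\|\phi'\|^2=o(g)$. It follows that $\mu/g\to E_\infty$ and $Q/g\to0$ in $L^2(I)$, which proves (26).

*The phase.* Since $\phi'$ vanishes somewhere, $\max|\phi'|\le\int|\phi''|\le2\|Q\|_{L^2(I)}=o(k_\Omega)$. By (9) we may take $\bar\eta=o(1/k_\Omega)$. Also $\max\rho\le\|\phi'\|=O(k_\Omega^{1/2})$, so $\kappa/k_\Omega\to0$ uniformly.

Both $\hat W$ and the integral defining $b$ in (6) have $z$-derivatives bounded by $g/z$. Expanding (4), (6) and (7) therefore gives

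$$
k^2=k_\Omega^2-2\rho\hat W(k_\Omega)+O(\kappa^2),\qquad M=1+c_1\kappa/k_\Omega+O(\kappa^2/k_\Omega^2),
$$

with $c_1\in[0,2]$ independent of $x$. With $Y=k_\Omega$, Eq. (23) becomes

$$
\theta'=k_\Omega-\frac{\rho\hat W(k_\Omega)}{k_\Omega}+\Big(\frac{\hat W(k_\Omega)}g-c_1\Big)\kappa\cos2\theta+\mathcal R,\qquad \|\mathcal R\|_{L^1}\to0 .
$$

In particular, $\theta'-k_\Omega$ is bounded in $L^1$. For fixed smooth $F$, integration by parts then gives $\int F\cos2\theta=O(1/k_\Omega)$. By (26) and approximation, $\int\kappa\cos2\theta\to0$.

Integrating $\theta'$ over $I$ yields (25). Together with (24), this proves Theorem 2. ∎

### F. Energy Levels in a Soft Trap

Use the variable $X=hx$. Choose $[X_1,X_2]$ to contain the support of $\rho_0$ in its interior and to satisfy $U<\mu_0+\min J$. Put $Q_0=(U-\mu_0)_+$ and $\varepsilon=h^{4/3}|\log h|^{7/6}$. Appendix B proves three estimates.

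(a) $\rho$ is bounded, and $\max(\partial_x\phi)^2=O(\varepsilon)$.

(b) $\int_{X_1}^{X_2}\big(|\rho-\rho_0|+|Q-Q_0|\big)\,dX=O(\varepsilon)$.

(c) Outside $[X_1,X_2]$, the density is exponentially small in $1/h$ and $|Q-Q_0|=O(\varepsilon)$.

By (a) and (9), we may take $\bar\eta=O(\varepsilon)$.

*The outer regions.* By (c), the integrand of (22) outside $[X_1,X_2]$ lies between the two expressions

$$
(1\pm h^2)\big[h^2f_X^2-2(\mu_0+\omega\mp C\varepsilon-U)f^2\big].
$$

We make these replacements in the directions that preserve (24).

We now use the standard simple-turning-point theorem [12, Ch. 11]. Let $X_-$ be a simple root of $U=E$, with $U>E$ to its left and $U<E$ on $(X_-,X_1]$. Consider the solution of $h^2f_{XX}=2(U-E)f$ that decays at $-\infty$. With $Y=\sqrt{2(E-U)}$, its Prüfer angle at $X_1$ is

$$
h^{-1}\int_{X_-}^{X_1}\sqrt{2(E-U)}\,dX+\frac\pi4+O(h),
$$

locally uniformly in $E$. Each outer region thus contributes its part of $\Phi$, plus $\pi/4+O(\varepsilon/h)$.

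*The inner region.* On $[X_1,X_2]$ we have $k_{\rm TF}^2=k(\rho_0)^2-2Q_0$, which is bounded away from zero. Take $Y=M(\rho_0)k_{\rm TF}$. By (b), Eq. (23) becomes

$$
h\theta_X=k_{\rm TF}+\frac{hY_X}{2Y}\sin2\theta+\mathcal R,\qquad \|\mathcal R\|_{L^1}=O(\varepsilon). \tag{27}
$$

The function $G=Y_X/(2Yk_{\rm TF})$ is piecewise smooth and independent of $h$, so it has bounded variation. Replacing $k_{\rm TF}$ by $h\theta_X$ through (27) and integrating by parts gives

$$
\int Gk_{\rm TF}\sin2\theta\,dX=h\int G\,\theta_X\sin2\theta\,dX+O(h+\varepsilon)=O(h).
$$

The inner region therefore contributes its part of $\Phi$, plus $O(\varepsilon/h)$.

Altogether $\Theta_\pm=\Phi(\omega)+\pi/2+O(\varepsilon/h)$, uniformly on a neighbourhood of $J$. Together with (24), this proves Theorem 3. ∎

## V. Summary and Conclusions

The Bogoliubov levels of a one-dimensional dipolar condensate are enclosed by two scalar equations whose difference is quadratic in the density gradient. The enclosure leads to quantization rules that predict resonances from the trap and the couplings alone. They explain the equal spacing and rigid shift seen in the box in Ref. [1], and the positions of all five tabulated harmonic-trap peaks.

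The results are mean-field statements for a repulsive dipolar tail, and the resonance criterion is first order in $\delta A$. Peak heights under strong driving are not addressed. Theorem 1 may exclude the lowest levels. Theorems 2 and 3 require $g_0>0$ and are asymptotic, so they do not certify the numerical agreement in Sec. III D.

## Appendix A: Function Spaces

In a soft trap, $\phi$ and its derivatives decay faster than any exponential. In a box, $\phi$ vanishes linearly at the walls. In both cases $\phi$ and $\phi'$ are bounded.

Compactly supported functions are dense in $\mathcal H$. To see this, truncate $y$ to a bounded function and cut it off. A cutoff of width $\epsilon$ at a wall costs $O(\epsilon)$. Thus $\phi\mathcal H$ is the form domain of $-\tfrac12\partial^2+Q$, which has compact resolvent and a simple zero eigenvalue.

Let $\mathcal H^*=\{F:\int(F^2+F'^2)/\rho<\infty\}$. By density, $\int F\alpha'=-\int F'\alpha$ for $F\in\mathcal H^*$ and $\alpha\in\mathcal H$. For the same reason, $\mathcal H^*$ corresponds to the domain of $\mathcal D^*$ in Sec. IV B. Multiplication by a smooth function of $\rho$ preserves both spaces.

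If $\int\rho y=0$, then $j$ vanishes at both ends of $I$. Whenever $\alpha'$ has compact support, the spectral gap gives

$$
\Big|\int j\alpha'\Big|=\Big|\int\rho y\alpha\Big|\le C\|\phi y\|\,\|\phi\alpha'\| .
$$

Hence $j\in\mathcal H^*$.

Finally, the function $u$ of Sec. IV B equals $\lambda_0j+P^{-1}\int\chi_s(s+z)^{-1}d\nu$. It lies in $\mathcal H^*$ because $\nu$ is finite, $\|\chi_s\|_{H^1}\le\|j\|_{H^1}$, and both $1/P$ and its derivative are $O(\phi)$.

## Appendix B: The Thomas–Fermi Ground State

For contact interactions, finer descriptions of the boundary layer are known [13]. We give an energy argument that also covers the nonlocal kernel.

Primes and norms here refer to $X$, so $\int\rho=1$ and $W$ has multiplier $\hat W(hq)$. Put $e=\rho-\rho_0$ and $\tilde h=h|\log h|^{1/2}$. The symbol $\lesssim$ hides constants independent of $h$.

Equation (1) gives $|g-\hat W(q)|\lesssim\min(1,|q|^{7/4})$. Since $\rho_0'$ has bounded variation, $|\hat\rho_0(q)|\lesssim(1+q^2)^{-1}$. Consequently

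$$
\|(W-g)\rho_0\|^2\lesssim h^3,\qquad \|(W-g)\rho_0'\|^2+|\langle\rho_0',(W-g)\rho_0'\rangle|\lesssim h. \tag{B1}
$$

*Step 1: energy.* Because $U+g\rho_0=\mu_0+Q_0$, the energy equals, up to a constant,

$$
\tfrac12h^2\|\phi'\|^2+\int Q_0\rho+\langle(W-g)\rho_0,e\rangle+\tfrac12\langle e,We\rangle .
$$

The normalized trial state proportional to $\min(\sqrt{\rho_0},\rho_0/\sqrt h)$ has $\|\phi'\|^2\lesssim|\log h|$, $\|e\|^2\lesssim h^3$ and $\int Q_0\rho=0$. Using $W\ge g_0$ and (B1), we conclude that the minimizer satisfies

$$
h^2\|\phi'\|^2+\int Q_0\rho+\|e\|^2\lesssim\tilde h^2 . \tag{B2}
$$

*Step 2: one more derivative.* From $Q=h^2\phi''/(2\phi)$,

$$
\int Q'\rho'=-\int Q\rho''=-h^2\int\Big(\phi''^2+\frac{\phi'^4}{3\phi^2}\Big).
$$

The boundary term $\phi'^3/\phi$ vanishes because positivity of $\phi$ implies $\phi'^2\le2\phi\max|\phi''|$. Thus

$$
h^2\|\phi''\|^2+\langle\rho',W\rho'\rangle+\int U'\rho'\le0 .
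$$

Insert $\rho=\rho_0+e$ and use $\int U'\rho_0'=-g\|\rho_0'\|^2$. This gives

$$
h^2\|\phi''\|^2+g_0\|e'\|^2\le-\langle2e'+\rho_0',(W-g)\rho_0'\rangle-2g\langle e',\rho_0'\rangle+\int U''e .
$$

The three terms on the right are bounded as follows.

- The first is $\lesssim h^{1/2}\|e'\|+h$, by (B1).
- The second is $\lesssim\|e\|_\infty\lesssim(\tilde h\|e'\|)^{1/2}$, since $\rho_0'$ has bounded variation.
- The third is $\lesssim\tilde h$, by (B2), since $|U''|\lesssim Q_0$ outside a compact set.

Therefore

$$
\|e'\|+h\|\phi''\|\lesssim\tilde h^{1/3},\qquad \|e\|_\infty\lesssim\tilde h^{2/3}. \tag{B3}
$$

Now $h^2\|\phi'\|_\infty^2\le h^2\|\phi'\|\,\|\phi''\|\lesssim\tilde h^{4/3}$, which proves (a).

*Step 3: $L^1$ bounds.* By (B1) and (B3),

$$
\|(W-g)\rho\|\lesssim h\|e'\|+h^{3/2}\lesssim\tilde h^{4/3},\qquad \int\rho Q^2=\tfrac14h^4\|\phi''\|^2\lesssim\tilde h^{8/3}.
$$

We also have the identity

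$$
Q-Q_0=ge+(W-g)\rho-(\mu-\mu_0). \tag{B4}
$$

Choose $\Delta=C\tilde h^{2/3}\ge2g\|e\|_\infty$, and split the line into three parts.

- Where $U>\mu_0+\Delta$, Eq. (B2) gives $\int|e|\lesssim\tilde h^2/\Delta\lesssim\varepsilon$.
- The set $|U-\mu_0|\le\Delta$ has length $O(\Delta)$, so there $\int|e|\lesssim\Delta^2\lesssim\varepsilon$.
- On $I_0=\{U<\mu_0-\Delta\}$ we have $Q_0=0$ and $\rho\ge\rho_0/2$. The Cauchy–Schwarz inequality gives $\int_{I_0}|Q|\lesssim\tilde h^{4/3}|\log h|^{1/2}=\varepsilon$.

Since $\int e=0$, the first two bounds give $|\int_{I_0}e|\lesssim\varepsilon$. Integrating (B4) over $I_0$ then yields $|\mu-\mu_0|\lesssim\varepsilon$. Using (B4) again gives $\int_{I_0}|e|\lesssim\varepsilon$, so $\|e\|_{L^1}\lesssim\varepsilon$. A last use of (B4), on $[X_1,X_2]$, proves (b).

*Step 4: the exterior.* Take an interval slightly smaller than $[X_1,X_2]$ that still contains the support of $\rho_0$ in its interior. Outside it, $Q\ge U-\mu$ is bounded below by a positive constant. The maximum principle for $h^2\phi''=2Q\phi$ makes $\phi$ exponentially small at any fixed distance from that interval.

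The scaled tail of the kernel obeys $h^{-1}w(X/h)\lesssim h^2|X|^{-3}$. Hence $W\rho=O(h^2)$ outside $[X_1,X_2]$. Together with $|\mu-\mu_0|\lesssim\varepsilon$, this proves (c).
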